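\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\let\le\leqslant \let\ge\geqslant
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}\newcommand{\p}{\mathfrak p}\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}\newcommand{\ab}{\mathfrak a}\newcommand{\y}{\mathfrak y}
\newcommand{\M}{\mathcal M}\newcommand{\E}{\mathcal E}\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\scal}{sc}\DeclareMathOperator{\ric}{ric}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{TABC}{Theorem}\renewcommand{\theTABC}{\Alph{TABC}}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{ML}[LEM]{Main Lemma}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\newtheorem*{COR*}{Corollary}
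\newtheorem*{CG*}{Graev's criterion}
\theoremstyle{definition}\newtheorem{EXAM}[LEM]{Example}
\numberwithin{equation}{section}
\title[The nerve and the scalar curvature]{On the nerve of a compact homogeneous space and the superlevel sets of its scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graev proved that a compact homogeneous space $G/H$ has an invariant Einstein metric if its nerve $X$ is not contractible. We prove that, above the last critical value, every superlevel set of the scalar curvature on invariant metrics of volume one is equivariantly homotopy equivalent to $X$. This confirms an expectation of B\"ohm and Kerr. The criterion thereby becomes an exact Morse relation between the Einstein metrics and the homology of $X$, which also produces Einstein metrics on spaces with contractible nerve. Moreover, for connected $G$ and $H$ we show that Graev's criterion contains B\"ohm's criterion in terms of a finite simplicial complex, which answers a question of B\"ohm and Kerr.
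\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. The nerve criterion and its sharp form}\label{s1}

Let $G$ be a compact Lie group and $G/H$ a connected homogeneous space of dimension $n$. We assume that $G/H$ is not a torus, that is, $[\g,\g]\not\subset\h$. Let $\M_1$ be the manifold of invariant metrics of volume one. The Einstein metrics in $\M_1$ form the critical set $\E$ of the scalar curvature $\scal$, and $\scal>0$ on $\E$. Put
$$\M^c=\{g\in\M_1:\scal(g)\ge c\},\qquad \M^+=\{g\in\M_1:\scal(g)>0\}.$$

Fix an $\Ad(G)$-invariant scalar product $Q$ on $\g$ that gives $G/H$ volume one, and let $\m=\h^\perp$. A subalgebra $\kk\supset\h$ is \emph{toral} if $[\kk,\kk]\subset\h$. For a subalgebra $\kk>\h$ let $P_\kk$ be the orthogonal projector of $\m$ onto $\kk\cap\m$, and let $p_\kk=P_\kk/\tr P_\kk$. The \emph{nerve} $X$ of $G/H$ is the union of the simplices with vertices $p_{\kk_1},\dots,p_{\kk_r}$, taken over all flags
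$$\h<\kk_1<\dots<\kk_r<\g$$
of non-toral $\Ad(H)$-invariant subalgebras. It is a compact semialgebraic set. It may be empty, and then it counts as non-contractible.

\begin{CG*}[{\cite[Theorem C]{Gr}}]
If $X$ is not contractible, then $\E\ne\varnothing$.
\end{CG*}

This statement extends the work of Wang and Ziller on the empty nerve \cite{WZ2}, the graph theorem of B\"ohm, Wang and Ziller \cite{BWZ}, and B\"ohm's theorem for finite families of subalgebras \cite{Bo}. Its proof shows that $X$ is a homotopy retract of $\M^c$ for large $c$. So it bounds the topology of $\M^c$ from below only.

In their account of this theory, B\"ohm and Kerr \cite[Introduction]{BK} leave two points open.
\begin{itemize}
\item[a)] They expect the high superlevel sets to be homotopy equivalent to $X$.
\item[b)] B\"ohm has a second criterion, the non-contractibility of a finite simplicial complex $\Delta_{G/H}$ (see \S\,\ref{s7}). Graev's examples show that it does not imply the nerve criterion. Whether it follows from the nerve criterion is stated as open.
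\end{itemize}
We settle both.

Let $\Gamma$ be the compact group of automorphisms of $\g$ that preserve $Q$ and $\h$ and normalize $\Ad(H)$. It acts on $X$ and on $\M_1$, and it preserves $\scal$.

\begin{TABC}\label{A}
Let $c$ be a real number.
\begin{enumerate}
\item If $\scal>c$ on $\E$, then $\M^c$ is $\Gamma$-equivariantly contractible.
\item If $c>0$ and $\scal<c$ on $\E$, then $\M^c$ is $\Gamma$-equivariantly homotopy equivalent to $X$. This applies to every $c>n(n-1)\operatorname{vol}(S^n)^{2/n}$.
\end{enumerate}
\end{TABC}

If $\E$ is empty, both parts apply to $c=1$, and we recover Graev's criterion. The theorem also shows that the criterion cannot be improved by comparing a low and a high superlevel set: the inclusion of the second in the first is a homotopy equivalence exactly when $X$ is contractible.

Take homology with coefficients in a field. Write $\tilde b_q$ for the reduced Betti numbers, with $\tilde b_{-1}(\varnothing)=1$. The set $\E$ has finitely many components $C$, and $\scal$ has a constant value $c$ on each of them. Put
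$$\mu_C(t)=\sum_q\dim H_q(\M^c,\M^c\setminus C)\,t^q .$$
If $C$ is a nondegenerate critical point of coindex $q$ (the number of positive eigenvalues of the Hessian), then $\mu_C=t^q$. If $C$ is a nondegenerate critical manifold of coindex $q$, then over $\ZZ/2$ the polynomial $\mu_C$ is $t^q$ times the Poincar\'e polynomial of $C$.

\begin{TABC}\label{B}
There is a polynomial $\vartheta$ with nonnegative integer coefficients such that
$$\sum_C\mu_C(t)=\sum_{q\ge0}\tilde b_{q-1}(X)\,t^q+(1+t)\,\vartheta(t).$$
In particular, if all $g\in\E$ are nondegenerate, then
$$\sum_{g\in\E}(-1)^{\operatorname{coindex}(g)}=1-\chi(X).$$
\end{TABC}

The lower bound of the left side by the Betti numbers is within reach of the earlier methods; compare the coindex estimates in \cite{Bo,BK}. What is new is the equality. It shows that every Einstein metric not accounted for by the nerve forces another one.

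\begin{COR*}[second Einstein metric]
Suppose that, for some component $C$ and some $q$, the coefficient of $t^q$ in $\mu_C$ exceeds $\tilde b_{q-1}(X)$. Then $G/H$ has an invariant Einstein metric that is not homothetic to any metric of $C$. This applies to every nondegenerate Einstein metric on a space with contractible nerve.
\end{COR*}

Example~\ref{ex} applies this to the spaces $SO(N)/(K_1\times\dots\times K_s)$ built from adjoint representations. There the nerve is equivariantly contractible and the standard metric is a saddle point.

\begin{TABC}\label{C}
Let $G$ and $H$ be connected and $\pi_1(G/H)$ finite. If $\Delta_{G/H}$ is not contractible, then $X$ is not contractible.
\end{TABC}

The proof of Theorem~\ref{A} does not use the curvature estimates along geodesic rays from \cite{Bo} or the butterflies of \cite{Gr}. We work with inverse metrics and use two inequalities, Lemmas~\ref{mono} and~\ref{trace}. They also give a short proof of the Palais--Smale condition of \cite{BWZ}, in which Bishop's volume inequality replaces Cheeger--Colding theory (Corollary~\ref{PS}). We do not decide existence when the nerve is contractible and no Einstein metric is known; both outcomes occur \cite{WZ2}.

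In \S\,\ref{s2} we deduce Theorem~\ref{B} and its corollary. The model is fixed in \S\,\ref{s3}, and the estimates are proved in \S\,\ref{s4}. Sections~\ref{s5} and~\ref{s6} prove Theorem~\ref{A}. The addendum, \S\,\ref{s7}, proves Theorem~\ref{C}.

\section{Proof of Theorem B. A second Einstein metric}\label{s2}

Nothing in this section is used later. We assume Theorem~\ref{A} and Corollary~\ref{PS}.

\subsection{The Morse relation}
The set $\E$ is compact and semialgebraic. Hence it has finitely many components, and $\scal$ is constant on each. Choose regular values $0<c_0<\dots<c_k$ such that each interval $(c_{i-1},c_i)$ contains exactly one critical value and there are no other critical values. By Theorem~\ref{A},
\begin{equation}\label{total}
H_q(\M^{c_0},\M^{c_k})\cong\widetilde H_{q-1}(X).
\end{equation}

Let $c\in(c_{i-1},c_i)$ be critical and let $\E_c$ be the critical set at level $c$. Near $\E_c$ the \L ojasiewicz inequality gives $|\nabla\scal|\ge\lambda|\scal-c|^\theta$ with $\lambda>0$ and $0<\theta<1$. By Corollary~\ref{PS} this holds, with a smaller $\lambda$, on the whole strip $c_{i-1}\le\scal\le c_i$.

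A gradient line starting at a level $c'<c$ of the strip therefore has length at most $(c-c')^{1-\theta}/(\lambda(1-\theta))$ below the level $c$. So the flow of $\nabla\scal/|\nabla\scal|^2$ extends continuously to that level, and $\M^c$ is a deformation retract of $\M^{c_{i-1}}$. The same flow retracts $\M^c\setminus\E_c$ onto $\M^{c_i}$. By excision,
\begin{equation}\label{level}
H_*(\M^{c_{i-1}},\M^{c_i})\cong H_*(\M^c,\M^c\setminus\E_c)\cong\bigoplus_{C\subset\E_c}H_*(\M^c,\M^c\setminus C).
\end{equation}
These groups have finite dimension because the sets are semialgebraic.

For a triple of spaces, the exact sequence shows that the Poincar\'e polynomials of the two consecutive pairs add up to that of the outer pair, plus $(1+t)$ times a polynomial with nonnegative coefficients. Applying this to $\M^{c_0}\supset\dots\supset\M^{c_k}$ and using \eqref{total} and \eqref{level}, we get Theorem~\ref{B}.

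If $k=1$, then \eqref{total} and \eqref{level} give $\sum_C\mu_C=\sum_q\tilde b_{q-1}(X)t^q$. So under the hypothesis of the corollary there are at least two critical values. Metrics of volume one with different scalar curvatures are not homothetic, and the corollary follows. \qed

\subsection{An application}
\begin{EXAM}\label{ex}
Let $K_1,\dots,K_s$, $s\ge2$, be any compact connected simple groups of adjoint type, of dimensions $n_i>3$. Embed $K_i$ in $SO(n_i)$ by the adjoint representation, and put
$$N=\sum n_i\ge16,\qquad G/H=SO(N)/(K_1\times\dots\times K_s).$$
The standard metric is Einstein \cite{WZ1}. \emph{We claim that there is an invariant Einstein metric not homothetic to it.}

The module $\m$ is the sum of the modules $\m_i=\mathfrak{so}(n_i)\ominus\kk_i$, of dimension $d_i=n_i(n_i-3)/2$, and $\m_{ij}=\kk_i\otimes\kk_j$, $i<j$. They are irreducible \cite{Wo} and pairwise inequivalent.

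A subalgebra containing $\m_{ij}$ contains $[\m_{ij},\m_{ij}]=\mathfrak{so}(n_i)\oplus\mathfrak{so}(n_j)$. Hence every $\kk>\h$ meets $\kk_0=\bigoplus\mathfrak{so}(n_i)$ in more than $\h$, and $\kk\ge\kk\cap\kk_0\le\kk_0$ contracts $X$ equivariantly. So neither Graev's criterion nor its versions for larger symmetry groups apply.

It remains to see that the standard metric is nondegenerate. The critical point types of standard metrics are studied in \cite{LL}; we compute this case directly, in the notation of \S\,\ref{s4}. Rescale so that $Q(V,V)=-\frac12\tr V^2$.

Taking traces shows that the Casimir operator of $\kk_i$ is $2$ on $\kk_i$ and $4$ on $\m_i$. So the Casimir operator of $\h$ is $4$ on all of $\m$, and the Einstein constant is $(N+2)/2$. Let $u$ have eigenvalues $u_i$ on $\m_i$ and $u_{ij}=u_{ji}$ on $\m_{ij}$. The sum of $2w$ over unordered triples of basis vectors is $n_in_jn_k$ for the type $(\m_{ij},\m_{jk},\m_{ik})$, and $d_in_j$ for the type $(\m_i,\m_{ij},\m_{ij})$. The only other nonzero type is $(\m_i,\m_i,\m_i)$. Differentiating \eqref{S} twice gives
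$$2\,\tfrac{d^2}{dt^2}\big|_{t=0}S(e^{tu})=(N+2)\tr u^2-\tr(u\,\mathcal Lu),$$
where $\mathcal L$ is the symmetric operator with
\begin{align*}
\tr(u\,\mathcal Lu)={}&\sum_{i<j<k}n_in_jn_k\big[(u_{ij}-u_{jk})^2+(u_{jk}-u_{ik})^2+(u_{ik}-u_{ij})^2\big]\\
&+2\sum_{i\ne j}d_in_j(u_i-u_{ij})^2 .
\end{align*}
With $U_i=(n_i-3)u_i+\sum_{k\ne i}n_ku_{ik}$, this means
$$(\mathcal Lu)_i=(2N-6)u_i-2U_i,\qquad(\mathcal Lu)_{ij}=(2N-6)u_{ij}-U_i-U_j .$$
So $\mathcal L=2N-6$ on the subspace $U=0$. For $u_i=2v_i$ and $u_{ij}=v_i+v_j$ we find $U_i=(N-6)v_i+\sum n_kv_k$. Such a $u$ has eigenvalue $N$ if $\sum n_kv_k=0$, and eigenvalue $0$ if it is scalar.

Counting dimensions, the eigenvalues on traceless $u$ are $N$, with multiplicity $s-1$, and $2N-6$, with multiplicity $\binom s2$. Since $N<N+2<2N-6$, the standard metric is a nondegenerate saddle of coindex $s-1$. The corollary applies.
\end{EXAM}

\section{The model}\label{s3}

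As in \cite{Gr}, we carry along a compact group $\mathcal A$, here with $\Ad(H)\subset\mathcal A\subset\Gamma$. Until \S\,\ref{s6.3}, all metrics, subalgebras and symmetric operators are $\mathcal A$-invariant, and $\M_1$, $\M^c$, $X$ denote the fixed sets of $\mathcal A$. The Ricci tensor of an $\mathcal A$-invariant metric is $\mathcal A$-invariant, so the critical points of $\scal$ are still Einstein. The constants $\kappa,\varepsilon,\delta$ below are chosen for $\mathcal A=\Ad(H)$ and then serve for every $\mathcal A$.

We describe a metric by its inverse: $g=Q(A^{-1}\cdot,\cdot)$, where $A$ is a positive definite symmetric operator on $\m$. Let $S(A)$ be its scalar curvature, so that $S(tA)=tS(A)$. The volume is $(\det A)^{-1/2}$. There are two useful normalizations.

\begin{description}
\item[First model] $\M_1=\{\det A=1\}$. We write a tangent vector $\dot A$ as the traceless operator $u=A^{-1/2}\dot AA^{-1/2}$, with $|u|^2=\tr u^2$. This Riemannian metric is complete.
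\item[Second model] Let $D$ be the compact convex set of nonnegative operators of trace one, and let $D^\circ$ be its positive definite part. Then $\M_1\cong D^\circ$ and $\scal=S/\det^{1/n}$.
\end{description}

Inverse metrics are used in a similar way for the prescribed Ricci curvature problem in \cite{PZ}. The nerve lies in $\partial D=D\setminus D^\circ$. Graev's realization has the vertices $\one-P_\kk$, and $\chi\mapsto(\one-\chi)/\tr(\one-\chi)$ maps it homeomorphically onto ours.

Besides $\scal$ we use the scale invariant function $\sigma=S/\tr A$. Define a symmetric operator $\R$ by $Q(\R V,W)=\ric(A^{1/2}V,A^{1/2}W)$. Then $\tr\R=S$ and $dS(u)=\tr(\R u)$. So on $\M^+$, in the first model,
\begin{equation}\label{grad}
\nabla\log\scal=\frac\R S-\frac\one n,\qquad\nabla\log\sigma=\frac\R S-\frac A{\tr A}.
\end{equation}

\section{Definitions and estimates}\label{s4}

Let $e_1,\dots,e_n$ be a $Q$-orthonormal eigenbasis of $A$ with eigenvalues $a_1\le\dots\le a_n$. For an orthonormal basis $z_\alpha$ of $\h$ put
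$$\gamma_i=\sum_\alpha|[z_\alpha,e_i]|^2,\qquad w_{ijk}=\tfrac12Q([e_i,e_j],e_k)^2 .$$
The numbers $w_{ijk}$ are symmetric and vanish when two indices agree. We have $-\tr(\ad e_i)^2=2\gamma_i+4\sum_{j<k}w_{ijk}$. Hence \cite[7.38]{Be} gives, for the diagonal entries $r_i$ of $\R$ and for $S$,
\begin{align}
r_i&=\gamma_ia_i+\sum_{j<k}w_{ijk}\,\rho(a_i;a_j,a_k),\label{r}\\
S&=\sum_i\gamma_ia_i+\sum_{i<j<k}w_{ijk}\,F(a_i,a_j,a_k),\label{S}
\end{align}
where
$$\rho(a;b,c)=2a+\frac{bc}a-\frac{ab}c-\frac{ac}b,\qquad F(a,b,c)=2a+2b-\frac{ab}c-\frac{c\,(b-a)^2}{ab}.$$
The function $F$ is symmetric. It is the sum of $\rho_a=\rho(a;b,c)$ and the analogous $\rho_b,\rho_c$, and $\rho_a=a\,\partial F/\partial a$.

\subsection*{The scalar curvature on the boundary}
Put $x=1/a$, $y=1/b$, $z=1/c$. Then
$$(\partial_a+\partial_b+\partial_c)F=3+\frac{x(x-y)(x-z)+y(y-x)(y-z)+z(z-x)(z-y)}{xyz}.$$
The numerator is nonnegative by Schur's inequality. Since $F(1,1,1)=3$, we get
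\begin{equation}\label{schur}
F(a+t,b+t,c+t)\ge F(a,b,c)+tF(1,1,1)\qquad(t\ge0).
\end{equation}
So $S(A+t\one)$ increases with $t$. The path $A+t\one$ is Cheeger's deformation, known to preserve nonnegative sectional curvature; see \cite{ST}.

For singular $A\ge0$ define
$$S(A)=\inf_{t>0}S(A+t\one)\in[-\infty,\infty).$$
The extended function is homogeneous and upper semicontinuous, and its superlevel sets are semialgebraic.

\begin{LEM}\label{mono}
Let $A\ge0$.
\begin{enumerate}
\item $S(A)>-\infty$ if and only if $\h+\im A$ is a subalgebra. In that case $S(A)$ is given by \eqref{S}, summed over the indices with $a_i>0$. If this subalgebra is toral, then $S(A)=0$.
\item If $\kk$ is a subalgebra containing $\h+\im A$, then
$$S(A+tP_\kk)\ge S(A)+tS(P_\kk)\qquad(t\ge0).$$
\end{enumerate}
\end{LEM}

\begin{proof}
For $b,c>0$ and $t\to0$ we have
$$F(t,t,t)\to0,\qquad F(t,t,c+t)\to0,\qquad F(t,b+t,c+t)\to-\infty.$$
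The space $\h+\im A$ is a subalgebra exactly when $w_{ijk}=0$ for all triples with precisely two indices in $\im A$. If it is toral, then $\gamma_i$ and $w_{ijk}$ vanish for indices in $\im A$. This proves (1).

If $\im A=\kk\cap\m$, then (2) follows termwise from \eqref{schur}. In general we apply this case to $A+\tau P_\kk$. The limits above show that $S(A+\tau P_\kk)\to S(A)$ as $\tau\to0$.
\end{proof}

\subsection*{Subspaces close to toral subalgebras}
Let $\p\subset\m$ be an $\h$-invariant subspace. Take any orthonormal basis of $\m$ in which $\p$ is spanned by the $e_i$, $i\in J$, and put
$$\psi(\p)=\sum_{i\in J}\gamma_i+3\sum_{i<j<k\text{ in }J}w_{ijk},\qquad
\beta(\p)=\sum_{i<j\text{ in }J,\ k\notin J}w_{ijk}.$$
For a subalgebra $\kk>\h$ we have $\beta(\kk\cap\m)=0$ and $\psi(\kk\cap\m)=S(P_\kk)$. The last number vanishes exactly when $\kk$ is toral.

An estimate of the following kind is obtained in \cite{Bo} from the \L ojasiewicz inequality; see also \cite{BK}. We give an elementary proof.

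\begin{LEM}\label{toral}
There is $\kappa>0$ such that $0<\psi(\p)<\kappa$ implies $\beta(\p)\ge\kappa\,\psi(\p)$. In particular, $S(P_\kk)\ge\kappa$ for every non-toral $\kk\le\g$.
\end{LEM}

\begin{proof}
Otherwise there are $\p_\nu\to\p$ with $0<\psi_\nu\to0$ and $\beta_\nu/\psi_\nu\to0$. The sum $\sum_J\gamma_i$ is the trace of the Casimir operator of $\h$ on $\p_\nu$, so it takes only finitely many values. Hence it vanishes for large $\nu$. Then $[\h,\p_\nu]=0$ and $[\p_\nu,\p_\nu]\subset\m$.

It follows that $\p$ is abelian. It also follows that, along a subsequence, the maps $\psi_\nu^{-1/2}[\cdot,\cdot]$ on $\p_\nu$ converge to a nonzero bilinear map $\{\cdot,\cdot\}:\p\times\p\to\p$.

Realize $\g$ by skew-Hermitian matrices. The identity $\tr(W^k[V,W])=0$ passes to the limit, so $\tr(W^k\{V,W\})=0$ for all $V,W\in\p$ and $k\ge0$. Therefore the spectrum is constant along the curve $t\mapsto e^{t\{V,\cdot\}}W$ in $\p$. The elements of $\p$ are simultaneously diagonalizable, so only finitely many of them have a given spectrum. The curve is thus constant and $\{V,W\}=0$, a contradiction.
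\end{proof}

Thus the non-toral subalgebras form a compact semialgebraic family. The nerve is the image of the set of weakly increasing chains of length $n$ with barycentric weights, so we recover the fact that it is compact and semialgebraic.

\subsection*{A weighted trace of the Ricci tensor}
Put
$$\Pi(A)=\sum_i\gamma_ia_i+\sum_{i<j<k}w_{ijk}\,a_j>0 .$$
The next inequality does the work that the gap theorem of \cite{BLS} could do here, and it is explicit.

\begin{LEM}\label{trace}
For $A>0$ we have $\sum_i2^{-i}r_i\ge2^{-n}\Pi(A)$.
\end{LEM}

\begin{proof}
Let $a\le b\le c$ and $d=c\,(b/a-a/b)\ge0$. Since $ab/c\le a$,
\begin{gather*}
\rho_a=2a-\frac{ab}c+d\ge d,\qquad\rho_b=2b-\frac{ab}c-d\ge b-d,\\
\rho_c=\frac{ab}c-\frac{c\,(b-a)^2}{ab}\ge-d .
\end{gather*}
For $i<j<k$ we have $2^{-i}\ge2^{-j}+2^{-k}$. Hence $2^{-i}\rho_a+2^{-j}\rho_b+2^{-k}\rho_c\ge2^{-j}b$. Now sum \eqref{r}.
\end{proof}

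\subsection*{The main lemma}
The lemma says that a collapsing metric cannot have pinched positive Ricci curvature in its shortest directions. For related results on sequences with bounded curvature see \cite{Pe}.

\begin{ML}\label{main}
There are $\varepsilon,\delta>0$ such that every $A>0$ with $0<\sigma(A)\le\varepsilon$ satisfies
$$\Big|\frac\R S-t\,\frac A{\tr A}-(1-t)\,\frac\one n\Big|\ge\delta\qquad\text{for all }t\in[0,1].$$
\end{ML}

\begin{proof}
Suppose not. After scaling we get a sequence with $S=1$ and $a_n\to\infty$, such that the $r_i$ are bounded and
\begin{equation}\label{low}
\liminf r_i\ge0\quad\text{for all }i,\qquad\liminf r_n\ge1/n .
\end{equation}
By Lemma~\ref{trace}, $\Pi$ is bounded.

Pass to a subsequence along which all ratios $a_i/a_{i-1}$ converge in $[1,\infty]$. Let $m$ be the largest index with $a_m/a_{m-1}\to\infty$, or $m=1$ if there is none. Then $a_n/a_m$ is bounded and $a_m\to\infty$. Put $J=\{m,\dots,n\}$. The span $\p$ of the $e_i$, $i\in J$, is eventually a sum of eigenspaces, so it is $\h$-invariant.

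Since $a_m\psi(\p)\le3\Pi$, we have $\psi(\p)\to0$. This excludes $m=1$, because $\psi(\m)>0$. Put $\ell=a_m/a_{m-1}\to\infty$.

We estimate $\sum_Jr_i$ by \eqref{r}. A triple with eigenvalues $a\le b\le c$ contributes $w$ times the following quantity, once $\ell\ge2$:
$$\begin{array}{ll}
F\le4a_n&\text{if three indices lie in }J,\\[2pt]
\rho_b+\rho_c=2b+2c-2bc/a\le-2(\ell-2)a_m&\text{if two do},\\[2pt]
\rho_c\le ab/c\le b/\ell&\text{if one does}.
\end{array}$$
Therefore
$$\sum_{i\in J}r_i\le2a_n\psi(\p)-2(\ell-2)\,a_m\beta(\p)+\Pi/\ell .$$
By \eqref{low} the left side is eventually greater than $1/(2n)$, while $\Pi/\ell\to0$. So eventually $a_n\psi>(\ell-2)a_m\beta$. This gives $\psi>0$ and $\beta/\psi\to0$, contrary to Lemma~\ref{toral}.
\end{proof}

We fix $\varepsilon$ and $\delta$, decreasing them so that $\varepsilon\le\kappa/n$ and $\delta\le1/(2n)$. Then
\begin{equation}\label{vertex}
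S(p_\kk)\ge\varepsilon\quad\text{for every non-toral }\kk\le\g,\quad\text{including }p_\g=\one/n .
\end{equation}

The following corollary contains the Palais--Smale condition of \cite{BWZ}.

\begin{COR}\label{PS}
Outside a compact subset of $\M^+$ we have $|\nabla\log\scal|\ge\delta$. On $\E$ we have $0<\scal\le n(n-1)\operatorname{vol}(S^n)^{2/n}$.
\end{COR}

\begin{proof}
Let $\det A=1$, $S>0$ and $|\R/S-\one/n|<\delta$. Then $\ric\ge\frac S{2n}\,g$. The volume is one, so Bishop's inequality bounds $S$ by a constant $C_n$. By Main Lemma~\ref{main} with $t=0$, $S>\varepsilon\tr A\ge\varepsilon n$. Thus $A$ lies in the compact set
$$\{\det A=1,\ \tr A\le C_n/\varepsilon,\ S\ge\varepsilon n\}.$$
For an Einstein metric, positivity follows from Lemma~\ref{trace}, and the upper bound is Bishop's inequality.
\end{proof}

\section{Retraction theorems}\label{s5}

\begin{PROP}\label{ret1}
Let $0<c\le c'$.
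\begin{enumerate}
\item If $[c,c']$ contains no critical value, then $\M^{c'}$ is a deformation retract of $\M^c$.
\item If $(0,c]$ contains no critical value, or if $c$ is replaced by a number $\le0$, then $\M^c$ is contractible.
\end{enumerate}
\end{PROP}

\begin{proof}
Let $f=\log\scal$. By Corollary~\ref{PS}, $|\nabla f|$ has a positive lower bound on the strip in (1). By completeness, the flow of $\nabla f/|\nabla f|^2$ gives the retraction.

In the same way, $\M^c$ is a deformation retract of $\M^+$ if $(0,c]$ contains no critical value. By Lemma~\ref{mono}(2) with $\kk=\g$, the set $\M^+\subset D^\circ$ is star-shaped about $\one/n$.

For $c\le0$, both $S$ and $-c\det^{1/n}$ are nondecreasing along $A+t\one$. So $\M^c=\{S-c\det^{1/n}\ge0\}$ is itself star-shaped about $\one/n$.
\end{proof}

The contractibility of $\M^+$ is also a known consequence of the finite extinction of homogeneous Ricci flows; see \cite{Bo2} and \cite[\S6]{Ar}.

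The second retraction removes all collapsed metrics at once, including those near toral directions.

\begin{PROP}\label{ret2}
For every $c>0$, the set $N^c=\M^c\cap\{\sigma\ge\varepsilon\}$ is a strong deformation retract of $\M^c$.
\end{PROP}

\begin{proof}
Let $A\in\M^+$ and $\sigma(A)\le\varepsilon$. By \eqref{grad} and Main Lemma~\ref{main}, the segment from $\nabla\log\scal$ to $\nabla\log\sigma$ has distance at least $\delta$ from the origin. Take the unit vector pointing to the nearest point of this segment. Both $\log\scal$ and $\log\sigma$ have derivative at least $\delta$ along it.

A partition of unity now gives a smooth vector field $\xi$ on $\M^+$ with $|\xi|\le1$, along which both derivatives are nonnegative everywhere and at least $\delta/2$ on $\{\sigma\le\varepsilon\}$. Its flow exists for all positive times and preserves $\M^c$. A trajectory starting in $\{\sigma<\varepsilon\}$ reaches the level $\sigma=\varepsilon$ in finite time and transversally. So the hitting time is continuous, and stopping at that time gives the retraction.
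\end{proof}

We shall also use the following consequence of Smale's theorem \cite{Sm}. By that theorem, a continuous surjection between connected compact polyhedra with contractible, locally contractible fibres induces isomorphisms of all homotopy groups.

\begin{LEM}\label{rel}
Let $Y_1,Y_2$ be compact semialgebraic sets and let $E\subset Y_1\times Y_2$ be closed and semialgebraic. If all fibres of both projections $E\to Y_i$ are nonempty and star-shaped, then both projections are homotopy equivalences.
\end{LEM}

\begin{proof}
All the spaces and fibres are compact polyhedra. A closed surjection with connected fibres induces a bijection of components. Apply the theorems of Smale and Whitehead to each component.
\end{proof}

\section{The space $Z$ and the nerve. Proof of Theorem A}\label{s6}

We now use the second model. Put
$$B=\{A\in D:S(A)\ge\varepsilon\},\qquad Z=B\cap\partial D .$$
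Both sets are compact and semialgebraic. By Lemma~\ref{mono}(2) and \eqref{vertex},
\begin{equation}\label{star}
A\in B,\ \ \im A\subset\kk,\ \ \kk\text{ non-toral}\quad\Longrightarrow\quad[A,p_\kk]\subset B ,
\end{equation}
where $[A,p_\kk]$ is the line segment. In particular, $B$ is star-shaped about $\one/n$. Applying \eqref{star} successively to the members of an increasing flag shows that $X\subset Z$.

\subsection{The boundary}
A point $x\in X$ lies in the interior of the simplex of a unique flag, which is read off from the eigenspaces of $x$. Let $\kk_{\min}(x)$ and $\kk_{\max}(x)$ be the ends of this flag. Then $\kk_{\max}(x)=\h+\im x$, and $\kk_{\min}(x)\cap\m$ is the eigenspace of the largest eigenvalue $\|x\|$.

\begin{PROP}\label{XZ}
The inclusion $X\subset Z$ is a homotopy equivalence.
\end{PROP}

\begin{proof}
Let
$$E=\{(x,A)\in X\times Z:\im A\subset\kk_{\min}(x)\}.$$
The condition is equivalent to $xA=\|x\|A$, so $E$ is closed and semialgebraic.

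The fibre over $x$ is star-shaped about $p_{\kk_{\min}(x)}$, by \eqref{star}. For $A\in Z$, the space $\kk=\h+\im A$ is a proper non-toral subalgebra, by Lemma~\ref{mono}(1). The fibre over $A$ is the union of the simplices of flags all of whose members contain $\kk$. It is star-shaped about $p_\kk$. By Lemma~\ref{rel}, both projections are homotopy equivalences.

For $(x,A)\in E$, the segment $[A,x]$ lies in $B$, again by successive use of \eqref{star}. It consists of operators with image in $\kk_{\max}(x)\ne\g$, so it lies in $Z$. Hence the projection $E\to Z$ is homotopic to the composite $E\to X\subset Z$, and the claim follows.
\end{proof}

\subsection{Passing to the interior}
For $0\le s\le1$ and $x\in X$ put $j_s(x)=(1-s)x+s\one/n\in B$. On $B$ the function $S$ lies between $\varepsilon$ and some constant $C$, and $a_1\le(\det A)^{1/n}\le a_1^{1/n}$. So on $B\cap D^\circ$ we have
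\begin{equation}\label{inter}
\varepsilon\,a_1^{-1/n}\le\scal\le C/a_1 .
\end{equation}
Given $c>0$, it follows that there is $s_0>0$, independent of $\mathcal A$, such that $j_s(X)\subset\M^c$ for $0<s\le s_0$. These maps $X\to\M^c$ are homotopic to each other.

\begin{PROP}\label{XM}
If $c>0$ and $[c,\infty)$ contains no critical value, then $j_{s_0}:X\to\M^c$ is a homotopy equivalence.
\end{PROP}

\begin{proof}
For $0<\tau<1/n$ put
$$B_\tau=\{A\in B:a_1\le\tau\},\qquad B_\tau^\circ=B_\tau\setminus Z .$$
Moving along segments towards $\one/n$ retracts both sets onto $B\cap\{a_1=\tau\}$. So $B_\tau^\circ\subset B_\tau$ is a homotopy equivalence.

The function $a_1$ is continuous and semialgebraic on the compact semialgebraic set $B$, and its zero set is $Z$. Hence $Z$ is a deformation retract of $B_\tau$ for all sufficiently small $\tau$ \cite[\S9.4]{BCR}. We consider only such $\tau$. Then all inclusions $B^\circ_{\tau'}\subset B^\circ_\tau$ are homotopy equivalences. So is $j_{n\tau}:X\to B_\tau^\circ$, by Proposition~\ref{XZ}, since in $B_\tau$ it is homotopic to $j_0$.

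By \eqref{inter} we can choose successively $\tau\le s_0/n$, then $c'>c$, then $\tau'$, so that
$$B^\circ_{\tau'}\subset N^{c'}\subset B^\circ_\tau\subset N^c .$$
The inclusion $N^{c'}\subset N^c$ is a homotopy equivalence by Propositions~\ref{ret1}(1) and~\ref{ret2}. Thus both composites of two consecutive inclusions in this chain are homotopy equivalences. The middle inclusion therefore has a left and a right homotopy inverse, and all three inclusions are homotopy equivalences. Finally, $N^c\subset\M^c$ is one by Proposition~\ref{ret2}.
\end{proof}

\subsection{End of the proof}\label{s6.3}
Return to $\mathcal A=\Ad(H)$. The spaces $X$ and $\M^c$ are locally compact invariant subsets of a finite-dimensional representation of $\Gamma$. Their fixed sets under closed subgroups are semialgebraic, hence neighbourhood retracts. By Jaworowski's theorem \cite{Ja}, both spaces are then equivariant absolute neighbourhood retracts. By \cite{JS}, a $\Gamma$-map between such spaces is a $\Gamma$-homotopy equivalence as soon as it is a homotopy equivalence on the fixed set of every closed subgroup $L\subset\Gamma$.

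The fixed sets of $L$ are the spaces studied above for $\mathcal A=L\cdot\Ad(H)$. Part (1) of Theorem~\ref{A} follows by applying Proposition~\ref{ret1}(2) to the map from $\M^c$ to a point. Part (2) follows by applying Proposition~\ref{XM} to the equivariant map $j_{s_0}$. The explicit threshold comes from Corollary~\ref{PS}. \qed

\section{Addendum. On B\"ohm's simplicial complex}\label{s7}

Here we prove Theorem~\ref{C}. The groups $G$ and $H$ are connected, and finiteness of $\pi_1(G/H)$ means that $\g=[\g,\g]+\h$.

Let $\ab$ be a maximal abelian subalgebra of the centralizer of $\h$ in $\m$, and put $\f=\h+\ab$. Then $\f$ contains its own centralizer. The subalgebras $\f\le\kk\le\g$ form a finite lattice $L$ \cite[\S7]{Bo}. The complex $\Delta=\Delta_{G/H}$ of \cite{BK} is the complex of flags in $\overline L=L\setminus\{\f,\g\}$. By maximality of $\ab$, all members of $\overline L$ are non-toral, so $\Delta\subset X$.

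Let $T\subset\Gamma$ be the closure of $\exp\ad\ab$.

\begin{LEM}\label{smith}
The fixed set $X^T$ is homotopy equivalent to $\Delta$. If $X$ is contractible, then $\Delta$ is acyclic over $\ZZ$.
\end{LEM}

\begin{proof}
The set $X^T$ is the nerve of the $\ab$-invariant subalgebras. Let $\kk$ be a proper non-toral one. Then $\kk+\ab\ne\f$, since $\f$ is toral. Also $\kk+\ab\ne\g$, since otherwise $\kk\supset[\g,\g]+\h=\g$.

Apply Lemma~\ref{rel} to
$$\{(x,y)\in X^T\times\Delta:yx=\|y\|x\}=\{(x,y):\kk_{\max}(x)\le\kk_{\min}(y)\}.$$
The fibre over $x$ is star-shaped about the vertex $\kk_{\max}(x)+\ab$, and the fibre over $y$ about the vertex $\kk_{\min}(y)$. This proves the first claim.

For a prime $p$, the elements of $p$-power order are dense in $T$. Hence some finite $p$-subgroup of $T$ has the same fixed operators as $T$. If $X$ is contractible, Smith's theorem \cite[Ch.~III]{Br} shows that $X^T$ is acyclic over $\ZZ/p$. This holds for every $p$, so the finite complex $\Delta$ is acyclic over $\ZZ$.
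\end{proof}

If $T$ is trivial, Theorem~\ref{C} follows. Otherwise divide $\g$ and $\f$ by the largest ideal of $\g$ contained in $\f$. This does not change $L$. Afterwards $\g$ is semisimple, and $\f$ still contains its centralizer and has a centre $\z\ne0$.

A free product of cyclic groups is perfect only if it is trivial, and a simply connected acyclic complex is contractible. So Theorem~\ref{C} follows from Lemma~\ref{smith} and the next proposition.

\begin{PROP}\label{pi1}
In this situation, if $\Delta$ is connected, then $\pi_1(\Delta)$ is a free product of cyclic groups.
\end{PROP}

We need two tools.

\subsection*{Complements}
For $x\in\overline L$ let $\operatorname{Co}(x)$ be the set of $y\in L$ with $x\wedge y=\f$ and $x\vee y=\g$. By the theorem of Bj\"orner and Walker \cite{BW}, the flag complex of $\overline L\setminus\operatorname{Co}(x)$ is contractible. So, up to homotopy, $\Delta$ is obtained from a regular neighbourhood of the flag complex of $\operatorname{Co}(x)$ by coning off its frontier. By van Kampen's theorem, $\pi_1(\Delta)$ is a free product of a free group and quotients of the fundamental groups of the components of $\operatorname{Co}(x)$. Hence:
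\begin{itemize}
\item[($*$)] Proposition~\ref{pi1} holds if, for some $x\in\overline L$, every component of $\operatorname{Co}(x)$ has cyclic fundamental group.
\end{itemize}

\subsection*{Weights of the centre}
For $\y\in L$ let $\Omega(\y)$ be the set of nonzero weights of $\z$ on $\y\otimes\mathbb C$. Put $\Omega=\Omega(\g)$ and $\Lambda=\ZZ\Omega$.

Suppose that the centralizer of $\z$ in $\y$ is $\f$. Then $\f$ has maximal rank in $\y$, and its root system $\Phi_\f$ is generated by part of a base of $\Phi_\y$. The kernel of restriction from $\ZZ\Phi_\y$ to $\z$ is $\ZZ\Phi_\f$. Every closed symmetric subsystem $\Psi$ satisfies $\Psi=\Phi_\y\cap\ZZ\Psi$ \cite[VI, \S1.7]{Bou}. Therefore:
\begin{itemize}
\item[($**$)] in this case $\kk\mapsto\ZZ\Omega(\kk)$ is an isomorphism from the interval $[\f,\y]$ onto the lattice of groups generated by subsets of $\Omega(\y)$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pi1}]
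Let $\mathfrak l<\g$ be the centralizer of $\z$ in $\g$.

\emph{Case 1: $\mathfrak l\ne\f$.} Let $\y\in\operatorname{Co}(\mathfrak l)$. Then ($**$) applies to $\y$. The weight spaces of $\g$ with weights in $\ZZ\Omega(\y)$ form a subalgebra containing $\mathfrak l$ and $\y$, so $\ZZ\Omega(\y)=\Lambda$. If $\y\le\y'$ are two complements, then ($**$) for $\y'$ gives $\y=\y'$. Thus $\operatorname{Co}(\mathfrak l)$ is discrete, and ($*$) applies.

\smallskip
From now on $\mathfrak l=\f$. If $\g=\g_1\oplus\g_2$, then $L$ is a product and $\f+\g_1$ has the single complement $\f+\g_2$, so ($*$) applies. Assume therefore that $\g$ is simple, and put $r=\dim\z$.

By ($**$) we regard $L$ as the lattice of subgroups of $\Lambda\cong\ZZ^r$ generated by subsets of $\Omega$. Let $\Sigma$ be the simplicial complex of subsets of $\Omega$ that do not generate $\Lambda$. The subsets contained in a given $y\in\overline L$ form a simplex. So $\Sigma\simeq\Delta$, by Quillen's fibre lemma \cite[\S10]{Bj}.

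\smallskip
\emph{Case 2: $r\ge4$.} Every set of three weights is a simplex, so $\Sigma$ is simply connected.

\smallskip
\emph{Case 3: $r\le2$.} For a prime $p$ let $\Sigma_p$ be the complex of subsets that do not span $\Lambda/p\Lambda$. It is a cone or a disjoint union of simplices. By van Kampen's theorem, each component of $\Sigma_2\cup\Sigma_3$ has free fundamental group.

By the classification of Borel and de Siebenthal \cite{BdS}, a finite index $[\Lambda:y]$ has a prime factor $p\ge5$ only if $y$ corresponds to a subsystem $2A_4\subset E_8$, and then the index is $5$. Such a $y$ is maximal in $\overline L$. In type $A$, every proper closed subsystem has smaller rank and every weight is primitive. So the elements of $\overline L$ below $y$ have rank one and are pairwise incomparable.

After deleting these $y$, the flag complex is homotopy equivalent to $\Sigma_2\cup\Sigma_3$, again by the fibre lemma. Putting them back adds only vertices and edges. Hence $\pi_1(\Delta)$ is free.

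\smallskip
Let finally $r=3$. Each chamber of the arrangement $\{\ker\xi:\xi\in\Omega\}$ in $\z$ is a face of a Weyl chamber. Its walls are given by restrictions $\alpha_1,\alpha_2,\alpha_3$ of simple roots, and these form a basis of $\Lambda$. The highest root restricts to $\theta=\sum m_i\alpha_i\in\Omega$, with $m_i\ge1$.

\smallskip
\emph{Case 4: $r=3$, and all $m_i\ge2$ for all chambers.} Each triple $\{\theta,\alpha_i,\alpha_j\}$ is then a simplex of $\Sigma$. So the loop $\alpha_1\alpha_2\alpha_3$ is null-homotopic.

Let $U$ be the graph cut out by the arrangement on the unit sphere of $\z$. Define $\phi:U\to\Sigma$ as follows. Send each vertex and each midpoint of an edge to the barycentre of the simplex of weights vanishing there, and extend linearly over half-edges.

Every point of $U\cap\ker\xi$ is mapped into a simplex containing $\xi$. Hence, for linearly independent $\xi,\eta,\zeta\in\Omega$, the image of the boundary of the spherical triangle $\{\xi,\eta,\zeta\ge0\}$ is homotopic to the loop $\xi\eta\zeta$. Applied to chambers, this shows that $\phi$ extends to the whole sphere. Applied to arbitrary triangles, it then shows that all loops $\xi\eta\zeta$ are null-homotopic.

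Dependent triples are simplices, and any two vertices of $\Sigma$ span an edge. So $\Sigma$ is simply connected.

\smallskip
\emph{Case 5: $r=3$, and some $m_i=1$ for some chamber.} The coefficient of $\alpha_i$ is a homomorphism $d:\Lambda\to\ZZ$ with $d(\Omega)\subset\{0,\pm1\}$, and $x=\ker d$ belongs to $\overline L$. Its complements are the $y\ne0$ that contain no weight of $\Omega\cap\ker d$. Put $\Omega_1=\{\xi\in\Omega:d(\xi)=1\}$.

We use the fact that $\xi,\eta\in\Omega$ and $\langle\xi,\eta\rangle<0$ imply $\xi+\eta\in\Omega\cup\{0\}$ \cite{Ko}. It shows that $\langle\xi,\eta\rangle\ge0$ on $\Omega_1$. It also shows that distinct elements of $\Omega_1$ in the same complement are orthogonal, because their difference is not in $\Omega$. So $y\cap\Omega_1$ is linearly independent, and each of its nonempty subsets generates a complement. Thus $\operatorname{Co}(x)$ is the face poset of a simplicial complex on $\Omega_1$ whose edges join orthogonal weights.

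In the orthogonality graph of $\Omega_1$, the neighbours of $\xi$ lie on the line $\xi^\perp\cap\{d=1\}$. Let a neighbour $\eta$ lie strictly between two others, $\eta'$ and $\eta''$. Any $\zeta\in\Omega_1$ orthogonal to $\eta$ is orthogonal to both $\eta'$ and $\eta''$, because scalar products on $\Omega_1$ are nonnegative. Hence $\zeta=\xi$, and $\eta$ has degree one.

So after removing the vertices of degree one, all degrees are at most two. Each component of the graph therefore contains at most one cycle. Consequently each component of $\operatorname{Co}(x)$ has cyclic fundamental group, and ($*$) applies.
\end{proof}

\end{document}
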